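\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Counting geodesics in the Fabrykowski--Gupta group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fabrykowski--Gupta group has intermediate volume growth, and it was left open whether the number of geodesics of length $n$ in its Cayley graph grows subexponentially as well. We show that this number grows exponentially, not only for the usual generators but for every finite generating set. The same holds for the analogues of this group that act on regular rooted trees of higher degree.
\end{abstract}
\maketitle

\section{Introduction}\label{sec.intro}

A Cayley graph can be measured by counting its vertices or by counting its geodesics. The first count gives the volume growth of the group, whose type does not depend on the generators. The second gives the geodesic growth, whose type does. For instance, $\mathbb{Z}^2$ has exponential geodesic growth for all generating sets \cite{Shapiro}, yet Bridson, Burillo, Elder and \v{S}uni\'c found an extension of it of index two whose geodesic growth is polynomial for well-chosen generators \cite{BBES}. Bishop and Elder did the same with the Heisenberg group \cite{BishopElder}, and Bodart gave a criterion for all virtually nilpotent groups that produced the first example of intermediate geodesic growth \cite{Bodart}.

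Much less is known about the classical groups of intermediate volume growth. It is asked in \cite{BBES} whether such groups can have intermediate geodesic growth for some generating set. Elder, Gutierrez and \v{S}uni\'c showed that the usual generators of the first Grigorchuk group do not work (see \cite{BBES}). Br\"onnimann extended this to many groups acting on rooted trees, again with their usual generators, by counting geodesics in Schreier graphs \cite{Bronnimann}. One group resisted that method and was left open: the group of Fabrykowski and Gupta \cite{FG}, whose volume growth is intermediate \cite{BP}. We settle this case, for all generating sets.

More precisely, fix an integer $d\geq3$, let $X=\mathbb{Z}/d\mathbb{Z}$, and denote by $s$ the element $-1$ of $X$. Two permutations $a$ and $b$ of the words over $X$ are defined by
$$
(xw)a=(x+1)w,\qquad
(xw)b=\left\{
\begin{array}{ll}
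x(wa) & \mbox{if }x=0,\\
x(wb) & \mbox{if }x=s,\\
xw & \mbox{otherwise,}
\end{array}
\right.
$$
where $x$ is a letter and $w$ a word. They generate a group $G_d$, and $G_3$ is the Fabrykowski--Gupta group. Given a finite symmetric generating set $S$, we study the number $\gamma_S(n)$ of geodesic words of length $n$ over $S$. This function is submultiplicative, so $\gamma_S(n)^{1/n}$ converges to its infimum. The geodesic growth is called exponential when this limit is greater than $1$.

\begin{thm}\label{thm.main}
For every $d\geq3$, the group $G_d$ has exponential geodesic growth with respect to every finite symmetric generating set.
\end{thm}

The earlier results that hold for all generating sets rely on exponential volume growth or on an infinite virtually nilpotent quotient \cite{BBES,Bodart}. Neither is available for $G_3$, all of whose proper quotients are finite \cite{BG}. For the usual generators, we obtain an explicit bound.

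\begin{thm}\label{thm.standard}
In $G_3$ with $S=\{a^{\pm1},b^{\pm1}\}$, we have $\gamma_S(6n+1)\geq2^n$ for all $n$.
\end{thm}

The spheres of $G_3$ have subexponential size \cite{BP}. Hence Theorem \ref{thm.main} also gives many geodesics with the same two endpoints.

\begin{cor}
In any Cayley graph of $G_3$, the largest number of geodesics between two vertices at distance $n$ grows exponentially with $n$.
\end{cor}

Our starting point is the way Parlier and Pournin count geodesics between surface triangulations \cite{PP}. They isolate two parts of a surface in which flips are needed independently, and obtain exponentially many geodesics by interleaving the two sequences of flips, as Shapiro does in $\mathbb{Z}^2$ \cite{Shapiro}. Here the two parts are two neighboring subtrees. Interleaving proves Theorem \ref{thm.standard} directly. It is not automatic for other generators, because passing from one factor of a product to the other can have a cost. This is precisely how the examples of \cite{BBES,BishopElder,Bodart} avoid exponential growth.

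We overcome this by showing that the motion in one subtree can wait at no cost while the other continues. In order to do so, we cut a geodesic at special moments and control the pieces separately, as is also done in \cite{PP} for upper bounds. Measuring the cost of a path against a Busemann function, and locating the recurrent paths of cost zero, are ideas borrowed from Aubry--Mather theory \cite{Mather}.

Theorem \ref{thm.standard} is proven in Section \ref{sec.standard} and Theorem \ref{thm.main} in Sections \ref{sec.general} and \ref{sec.all}. We point out that the proof does not cover arbitrary generating sets of the first Grigorchuk group. It uses the fact that an efficient motion in one subtree only acts on the other subtree through a finite group, and this fails there.

\section{Sections, Schreier graphs, and blocks}\label{sec.prelim}

Throughout the article, $G$ stands for $G_d$ and actions are on the right. The subgroups $A=\langle a\rangle$ and $B=\langle b\rangle$ are cyclic of order $d$. Their non-trivial elements will be called the \emph{standard letters}. The \emph{$b$-length} $\beta(g)$ of an element $g$ of $G$ is the least number of letters from $B$ in an expression of $g$ as a product of standard letters. It is subadditive and is not changed when $g$ is multiplied by an element of $A$.

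The \emph{section} of $g$ at a word $v$ is the element $g|_v$ of $G$ such that $(vw)g=(vg)(w\,g|_v)$ for all $w$. It satisfies $(gh)|_v=g|_v\,h|_{vg}$. For $n\geq1$, consider the two words
$$
p_n=s^n\quad\mbox{and}\quad q_n=s^{n-1}0
$$
in $X^n$. Both are fixed by $b$, and
\begin{equation}\label{eq.sections}
b^e|_{p_n}=b^e,\qquad b^e|_{q_n}=a^e.
\end{equation}
All the other sections of standard letters at words of length $n$ are trivial.

Let $\Sigma_n$ be the graph on $X^n$ whose edges join $v$ to $vg$ when $g$ is a standard letter and $vg\neq v$. We recall its well-known structure. The graph $\Sigma_1$ is a clique. By (\ref{eq.sections}), $\Sigma_{n+1}$ consists of $d$ copies $X^nx$ of $\Sigma_n$, joined by the single clique $\{q_nx:x\in X\}$, which is an orbit of $B$. By induction, $\Sigma_n$ is a \emph{tree of cliques}: it is connected and each of its cycles lies in an orbit of $A$ or $B$. In particular $G$ is infinite, so $\beta$ takes every non-negative integer value. In a tree of cliques, two vertices are joined by a unique geodesic, and any path between them visits all the vertices of that geodesic. The geodesic from $p_n$ to $q_n$ spells the word $P_n$ defined by
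\begin{equation}\label{eq.P}
P_1=a,\qquad P_{n+1}=P_n\,b\,P_n^{-1},
\end{equation}
whose length is $2^n-1$.

When $n\leq N$, an \emph{$n$-block} of $\Sigma_N$ is a set of the form $X^nw$. It is a copy of $\Sigma_n$ that can only be attached to the rest of the graph at $p_nw$ and $q_nw$. By (\ref{eq.P}), the geodesic from $p_N$ to $q_N$ runs through a sequence of $n$-blocks, and crosses each of them along $P_n$ or $P_n^{-1}$.

\section{The usual generators}\label{sec.standard}

In this section, $d$ is equal to $3$, so that $s=2$. Consider a product of standard letters. The \emph{type} of one of its letters $b^e$ is the element $x$ of $X$ that is sent to $s$ by the product of the preceding letters. According to (\ref{eq.sections}), a letter $b^e$ of type $x$ contributes $b^e$ to the section at $x$, $a^e$ to the section at $x+1$, and nothing to the third section. In particular,
\begin{equation}\label{eq.sum}
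\beta(g)\geq\beta(g|_0)+\beta(g|_1)+\beta(g|_2).
\end{equation}

\begin{lem}\label{lem.ba}
For all $n\geq0$, $\beta\bigl((ba)^n\bigr)=\beta\bigl((ab)^n\bigr)=n$.
\end{lem}
\begin{proof}
The two elements are conjugate by $a$, so they have the same $b$-length $\beta_n$. The product $(ba)^3$ fixes $X$ and contains one letter $b$ of each type. Each of its three sections is therefore $ba$ or $ab$, and (\ref{eq.sum}) gives $\beta_{3n}\geq3\beta_n$. As $\beta_1=1$, we get $\beta_{3^j}\geq3^j$. If $n\leq3^j$, subadditivity yields $3^j\leq\beta_n+3^j-n$. Hence $\beta_n\geq n$, and the reverse inequality is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.standard}]
Concatenate $n$ triples, each equal to $(2,0,1)$ or $(2,1,0)$, and append a final $2$. Consecutive terms of the resulting sequence are distinct. It is therefore the sequence of types of a word
$$
b\,a^{\pm1}\,b\,a^{\pm1}\cdots a^{\pm1}\,b
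$$
of length $6n+1$. We obtain $2^n$ words in this way, and we show that they are all geodesic. The element $g$ represented by any one of them satisfies
$$
g|_2=(ba)^nb\quad\mbox{and}\quad g|_0=(ab)^na.
$$

Take a shortest word for $g$. Its letters alternate between $A$ and $B$. Let $n_x$ be the number of its letters from $B$ that have type $x$. By Lemma \ref{lem.ba}, $n_2\geq n+1$ and $n_0\geq n$. Moreover, $g|_2$ is a product of elements of $B$ and of only $n_1$ elements of $A$, so that $n+1=\beta(g|_2)\leq n_1+1$. The word thus contains at least $3n+1$ letters from $B$, and its length is at least $6n+1$.
\end{proof}

\section{General estimates}\label{sec.general}

From now on, $d\geq3$ is arbitrary and $S$ is a finite symmetric generating set of $G$. Pick $D$ such that every element of $S$ is a product of at most $D$ standard letters and every standard letter is a product of at most $D$ elements of $S$. A \emph{path} in a $G$-set is given by an initial vertex and a word over $S$, and $\dist_S$ is the corresponding distance. We fix one expression of length at most $D$ for each element of $S$, so that every path has an \emph{expansion} into a standard path.

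The letter $C$ denotes a constant that depends only on $d$ and $S$ and may change from one occurrence to the next. A quantity is \emph{bounded} when it is at most such a constant. If $u$ lies on the standard geodesic from $v$ to $v'$ in a tree of cliques, then the expansion of any path from $v$ to $v'$ visits $u$. Hence,
\begin{equation}\label{eq.cut}
\dist_S(v,u)+\dist_S(u,v')\leq\dist_S(v,v')+C.
\end{equation}

We first build an infinite graph in which every local pattern recurs. Decorate $\Sigma_N$ with the oriented standard geodesic from $p_N$ to $q_N$ and with the function $\varphi=\dist_S(\,\cdot\,,q_N)$. A \emph{decorated ball} of radius $R$ records the action of the standard letters in that ball, the prefixes of length at most $R$ of its vertices, the part of the oriented geodesic that it contains, and the differences between the values of $\varphi$. There are finitely many such balls for each $R$. Consider all the limits, in the sense of decorated balls, of the graphs $\Sigma_N$ pointed at vertices of the geodesic whose distances to $p_N$ and $q_N$ go to infinity.

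Such a limit is a pointed transitive $G$-set and a tree of cliques. Each of its vertices has a prefix in $X^n$ for every $n$, and these prefixes are equivariant. It is partitioned into $n$-blocks as in Section \ref{sec.prelim}. It carries an oriented bi-infinite standard geodesic, that we call the \emph{line}, and an integer function $\varphi$ defined up to an additive constant. These limits form a compact space, and moving the base point one step along the line is a homeomorphism of that space. We choose a minimal non-empty closed invariant subset $Z$, and one graph $\Lambda$ in $Z$. The next definitions apply to every graph in $Z$.

The function $\varphi$ changes by at most $1$ at each step of a path, and decreases along at least one step out of each vertex. The \emph{excess} of the path from $v$ that spells a word $w$ is
$$
|w|-\bigl(\varphi(v)-\varphi(vw)\bigr).
$$
It is additive under concatenation, and the excess of a single step is $0$, $1$, or $2$. A path is \emph{tight} when its excess is $0$. Every vertex is the origin of an infinite tight path.

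Denote by $\delta(v)$ the standard distance from $v$ to the line, and by $\pi(v)$ the first vertex of the line at that distance from $v$. Note that $\pi$ is constant on each component of the complement of the line. Applying (\ref{eq.cut}) in $\Sigma_N$ with $v'=q_N$ shows that
\begin{equation}\label{eq.phi}
\dist_S(v,u)-C\leq\varphi(v)-\varphi(u)\leq\dist_S(v,u)
\end{equation}
when $u=\pi(v)$, and also when $u$ comes after $v$ on the line. Let
$$
\rho(v)=\varphi(v)-\varphi(\pi(v)).
$$
Pick a constant $R_0$ such that $\rho(v)\leq R_0$ whenever $\delta(v)\leq2D$. The \emph{tube} is the set of the vertices $v$ with $\rho(v)\leq R_0$. By (\ref{eq.phi}), it lies at bounded distance from the line.

\begin{lem}\label{lem.tube}
A path of excess $e$ that starts in the tube is outside of the tube at most $e$ times. In particular, a tight path that starts in the tube remains in it.
\end{lem}
\begin{proof}
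A step that ends outside of the tube starts at a vertex $v$ with $\delta(v)>D$. Its expansion avoids the line, so it does not change $\pi$. If its excess is $\varepsilon$, it therefore adds $\varepsilon-1$ to $\rho$. Now consider a maximal run of $t$ consecutive vertices of the path outside of the tube. The $t$ steps that lead to these vertices increase $\rho$ overall, so their total excess is greater than $t$.
\end{proof}

By Lemma \ref{lem.tube} and (\ref{eq.phi}), an infinite tight path that starts at a vertex $v$ of the tube passes at bounded distance from every vertex of the line after $\pi(v)$. Likewise, a bi-infinite tight path in the tube passes at bounded distance from every vertex of the line.

A \emph{state} is a graph from $Z$ whose base point has been moved to a vertex of its tube. The states form a compact, metrizable, totally disconnected space $\mathcal{X}$. Every vertex in the tube of $\Lambda$ defines a state, and we identify the two. Moving the base point by an element of $G$, whenever it lands in the tube, is a homeomorphism between clopen subsets of $\mathcal{X}$. The excess of the path that spells a given word is a locally constant function of its initial state. Finally, as $Z$ is minimal, the tube of any graph in $Z$ meets every non-empty open subset of $\mathcal{X}$ arbitrarily far along the line.

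\begin{defn}
A \emph{waiting room} is a non-empty clopen subset $W$ of $\mathcal{X}$ such that, for every state $v$ in $W$ and every non-empty open subset $U$ of $W$, there is a tight path of positive length from $v$ to $U$.
\end{defn}

\begin{lem}\label{lem.rooms}
There are finitely many waiting rooms and an integer $L$ such that every tight path of length $L$ in the tube meets one of these rooms.
\end{lem}
\begin{proof}
The bi-infinite tight paths in $\mathcal{X}$ form a compact space on which the shift acts. Let $M$ be a minimal non-empty closed invariant subset, and let $F$ be the set of the states visited by the paths in $M$. This set is closed. We claim that it is contained in a waiting room.

A path in $M$ passes at bounded distance from every vertex of the tube of its graph, and that tube is dense in $\mathcal{X}$. Hence finitely many translates of $F$ cover $\mathcal{X}$. As they are closed, one of them has non-empty interior, and so does $F$. Pick a non-empty clopen subset $U_0$ of $\mathcal{X}$ contained in $F$. By minimality, there is an integer $j$ such that the paths in $M$ visit $U_0$ at least once every $j$ steps. Let $W$ be the set of the states that lie on a tight path of length at most $j$ with both ends in $U_0$. It is clopen and contains $F$.

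Consider a state $v$ in $W$ and a non-empty open subset $U$ of $W$. Some word leads tightly from a state in $U_0$ to a state in $U$. The same word then leads tightly to $U$ from every state in a non-empty open subset $U'$ of $U_0$. Now go tightly from $v$ to $U_0$, follow a path in $M$ until it meets $U'$ at a later time, which it does by minimality, and continue to $U$. This proves the claim.

The closure of the orbit of any bi-infinite tight path in $\mathcal{X}$ contains a minimal set. As waiting rooms are open, every such path meets one. There are countably many clopen subsets of $\mathcal{X}$, so we can list the waiting rooms as $W_1,W_2,\ldots$ If, for every $j$, some tight path of length $2j$ in $\mathcal{X}$ avoided the first $j$ of them, a limit of these paths would be a bi-infinite tight path that avoids them all. The lemma follows.
\end{proof}

We fix $L$ and these finitely many rooms, and no other waiting room will be considered. A \emph{segment} is a path that starts in the tube and has no interior vertex in a waiting room. Call a step \emph{bad} when it is not tight or starts outside of the tube. By Lemma \ref{lem.tube}, a path of excess $e$ that starts in the tube has at most $2e$ bad steps. By Lemma \ref{lem.rooms}, a segment has no $L+2$ consecutive steps that are not bad. Therefore, the length of a segment of excess $e$ is at most
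\begin{equation}\label{eq.length}
(L+2)(2e+1).
\end{equation}

\section{Arbitrary generators}\label{sec.all}

We now bring in a second subtree. Let $k$ be an integer, large in terms of $d$, $S$, and $L$. The constants $C$ and the word ``bounded'' keep their meaning and do not involve $k$. The constants named $K$ are allowed to depend on $k$.

Call the $(k+1)$-blocks of $\Lambda$ \emph{stars}. A star consists of $d$ $k$-blocks, its \emph{arms}, indexed by $X$. The arm $x$ has a \emph{root} with prefix $q_kx$ and an \emph{end} with prefix $p_kx$. The $d$ roots form a clique, the \emph{center} of the star. We call the end of the arm $s$ a \emph{pole} and the end of the arm $s-1$ a \emph{tip}. Since $d\geq3$, the letter $s-1$ is neither $0$ nor $s$. Hence a tip is fixed by $b$, and its arm is attached to the rest of $\Lambda$ only at its root. The line only uses the arms $0$ and $s$ of the stars it crosses. In particular, all the tips are at standard distance at least $2^k-1$ from the line.

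If the prefix of length $k+1$ of a vertex $v$ is $ux$, where $x$ is a letter, its \emph{companion} is the word $u(x+1)$. Every element of $G$ acts on $X$ by a translation, so the companion depends equivariantly on $v$. The \emph{side section} of the path from $v$ that spells $w$ is the section of $w$ at the companion of $v$. Side sections multiply under concatenation, and for a given word they are locally constant functions of the initial state. By (\ref{eq.sections}), the side section of a standard letter is trivial, with two exceptions:
\begin{itemize}
\item[(i)] the letter $b^e$ read at a tip has side section $b^e$, and
\item[(ii)] the letter $b^e$ read at a pole has side section $a^e$.
\end{itemize}
As $k$ is large, a path that stays at bounded distance from the line has its side section in $A$. This applies to the tight paths in the tube.

Let $\ell$ be the distance $\dist_S(q_k,p_k)$ in $X^k$, which is at least $(2^k-1)/D$. Taking prefixes shows that any path from a root to an end has length at least $\ell$. Conversely, on a shortest path from $q_k$ to $p_k$ in $X^k$, only the first and last $C$ steps can have an expansion that visits $q_k$ or $p_k$. The other steps can be read inside any arm. Hence, the root and the end of an arm are joined by a path of length at most $\ell+C$ that stays at bounded distance from that arm.

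Our first estimate says that each unit of $b$-length in the side section can be bought for the price of one round trip to a tip.

\begin{lem}\label{lem.upper}
There are constants $C_1$ and $K_1$ with the following property. For every vertex $v$ in the tube of $\Lambda$, every element $h$ of $G$, and every non-empty open subset $U$ of $\mathcal{X}$, some path from $v$ to $U$ has side section $h$ and excess at most
$$
(2\ell+C_1)\beta(h)+K_1.
$$
\end{lem}
\begin{proof}
Let us first look at the side sections along the line. Follow $P_N$ in an $N$-block and add up the exponents, all equal to $\pm1$, of the letters $b^{\pm1}$ that are read at poles. Let $T_N$ be the set of the partial sums. When $N\geq k+2$, the middle letter of $P_{N+1}=P_NbP_N^{-1}$ is read at a pole, and it follows that $T_{N+1}=T_N\cup(T_N+1)$. So $T_N$ contains $d$ consecutive integers when $N$ is large. The line crosses infinitely many $N$-blocks. Therefore, the side section of the part of the line between a given vertex and the centers of the subsequent stars takes every value in $A$ infinitely often.

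The poles at bounded distance from the line all belong to orbits of $B$ of size $d$ that the line crosses. In a tree of cliques, the exponents of the letters that a closed standard path reads within such an orbit add up to $0$ modulo $d$. Hence, the side section of a path that stays at bounded distance from the line only depends on its endpoints.

Now follow an infinite tight path from $v$, and mark on it a vertex at bounded distance from the center of each subsequent star crossed by the line. By the above, the side section of this path up to the marked vertices takes every value in $A$ infinitely often. Write
$$
h=\alpha_0\beta_1\alpha_1\cdots\beta_n\alpha_n,
$$
where $n=\beta(h)$, the $\alpha_i$ are in $A$, and the $\beta_i$ in $B$. We can choose $n$ marked vertices, in order, such that the successive parts of the tight path that lead to them have side sections $\alpha_0,\ldots,\alpha_{n-1}$.

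At the $i$-th of these vertices, insert the following loop. Go to the tip of the star along a path of length at most $\ell+C$ that stays at bounded distance from the arm of that tip, apply $\beta_i$, and come back the same way. The path to the tip is far from all the poles, so its side section is in $B$ and commutes with $\beta_i$. Thus the loop has side section $\beta_i$ and excess at most $2\ell+C$.

After the last loop, follow the tight path until it is at bounded distance from a vertex $v'$ in $U$, and go to $v'$. This adds a bounded excess, and the side section is now in $hA$. It remains to correct it by a loop at $v'$.

In $\Sigma_N$, the vertex $q_{k+1}yw$ is adjacent or equal to $q_{k+1}xw$ for all letters $x$ and $y$, and the pole $p_{k+1}xw$ is fixed by $b$ when $x$ is neither $0$ nor $s$. So $\Lambda$ has a pole fixed by $b$ whose distance to $v'$ is at most a constant that depends on $k$. The standard geodesic from $v'$ to that pole visits no tip, because a tip lies in a single clique. Its side section is therefore in $A$. Following it, applying $b^e$, and coming back gives a loop with side section $a^e$, which we rewrite over $S$. A suitable choice of $e$ completes the proof.
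\end{proof}

The second estimate says that the price is higher for paths that avoid the waiting rooms.

\begin{lem}\label{lem.lower}
There is a constant $C_2$ such that a segment whose side section has $b$-length $n\geq2$ has excess at least
$$
\left(2\ell+\frac{\ell}{L+2}-C_2\right)(n-1).
$$
\end{lem}
\begin{proof}
Let $e$ be the excess of the segment. By (i) and (ii), its expansion visits tips at $n$ times $t_1<\cdots<t_n$, and visits a pole between any two of these times. The arm of a tip can only be entered and left through its root. Moreover, if the segment starts in such an arm, then it starts at bounded distance from the root because it starts in the tube.

The segment therefore contains consecutive subpaths $I_1,J_1,\ldots,I_{n-1},J_{n-1}$ as follows. The path $I_i$ corresponds to the stay in the arm visited at time $t_i$. It begins and ends at bounded distance from the root of that arm, and passes at bounded distance from its tip. The path $J_i$ lasts until the next of these stays. It begins and ends at bounded distance from roots, and passes at bounded distance from a pole. All these paths have length at least $2\ell-C$.

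Replace each $I_i$ by a path of bounded length with the same endpoints. The new path starts in the tube, and its excess $e'$ satisfies
\begin{equation}\label{eq.excess}
e'\leq e-(2\ell-C)(n-1).
\end{equation}
It has at most $2e'$ bad steps. These steps cut the paths $J_i$ into at most $2e'+n-1$ pieces without bad steps. Each piece is part of the original segment, so its length is at most $L+1$. Adding up the lengths of the paths $J_i$, we get
$$
(2\ell-C)(n-1)\leq(L+2)(2e'+n-1).
$$
Combining this with (\ref{eq.excess}) proves the lemma.
\end{proof}

Neither $C_1$, $C_2$, nor $L$ depends on $k$. We now fix $k$ so large that
\begin{equation}\label{eq.k}
\frac{\ell}{L+2}\geq C_1+C_2+1.
\end{equation}

Fix also a vertex $o$ in the tube of $\Lambda$. A path from $o$ is \emph{optimal} when its excess is the least possible among the paths from $o$ with the same side section. \emph{The word spelled by an optimal path is geodesic in $G$.} Indeed, two words that represent the same element of $G$ define paths with the same endpoint and the same side section, so their lengths differ by the same amount as their excesses.

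\begin{lem}\label{lem.short}
Cut an optimal path at all of its vertices that lie in a waiting room. The resulting segments have length at most a constant $K_0$.
\end{lem}
\begin{proof}
Consider one of these segments. Let $e$ be its excess and $n$ the $b$-length of its side section. If it is not the last segment, it ends at some state $v'$. The word spelled by the rest of the path then has the same excess and the same side section from every state in a neighborhood $U$ of $v'$. If it is the last segment, let $U=\mathcal{X}$. In both cases, we can replace the segment by the path provided by Lemma \ref{lem.upper} and append the remaining word. This does not change the total side section, so by optimality,
$$
e\leq(2\ell+C_1)n+K_1.
$$
If $n\geq2$, then Lemma \ref{lem.lower} and (\ref{eq.k}) give $e\geq(2\ell+C_1+1)(n-1)$. Hence $n$ is at most $K_1+2\ell+C_1+1$. This bounds $e$, and (\ref{eq.length}) bounds the length of the segment.
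\end{proof}

The last ingredient is that one can wait without disturbing the side section. Let $W$ be a waiting room. If a tight path with side section $\alpha'$ goes from a state $v$ in $W$ to a state $v'$ in $W$, we say that it \emph{leads} from $(v,\alpha)$ to $(v',\alpha\alpha')$ for every $\alpha$ in $A$.

\begin{lem}\label{lem.classes}
The set $W\times A$ is partitioned into finitely many clopen \emph{classes} such that tight paths only lead from a class to itself. Moreover, if $U$ is a non-empty clopen subset of a class, there is an integer $K(U)$ such that, from every element of that class, some tight path of positive length at most $K(U)$ leads to $U$.
\end{lem}
\begin{proof}
Call a subset of $W\times A$ invariant if no tight path leads out of it. A given word leads somewhere from a clopen subset of $W\times A$, and does so continuously. Hence the closure of an invariant set is invariant. Let $N$ be a minimal non-empty closed invariant set. The elements reached from a given element of $N$ by tight paths of positive length form a non-empty invariant set, which is therefore dense in $N$.

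The projection of $N$ to $W$ is closed, and it is dense because $W$ is a waiting room. So the translates of $N$ by $A$ cover $W\times A$. They are also minimal closed invariant sets, hence pairwise equal or disjoint, and thus clopen. These are the classes. Finally, the sets of the elements from which a given non-empty word leads to $U$ are open and cover the class of $U$. The existence of $K(U)$ follows by compactness.
\end{proof}

We are now in a position to count.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $m$ be a large integer and $h$ an element of $G$ with $\beta(h)=m$. By Lemma \ref{lem.upper}, there is an optimal path with side section $h$, and its excess $E$ is at most $(2\ell+C_1)m+K_1$. Cut it as in Lemma \ref{lem.short}, and assign to each cut vertex one waiting room that contains it. We write the path as
$$
\sigma_0\,\tau_1\,\sigma_1\,\tau_2\,\sigma_2\cdots\tau_M\,\sigma_M
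$$
in the following way. The segment $\sigma_0$ leads to the first cut vertex. If $\sigma_{i-1}$ ends at a cut vertex $v_i$, with assigned room $W_i$, then $\tau_i$ is the longest tight subpath from $v_i$ to a cut vertex with the same assigned room, and $\sigma_i$ is the segment that follows. The paths $\sigma_0$, $\sigma_M$, and $\tau_i$ may be empty.

If $\sigma_i,\ldots,\sigma_{j-1}$ are all tight, then the rooms $W_i,\ldots,W_j$ are distinct. Hence $M\leq r(E+1)$, where $r$ is the number of rooms. On the other hand, the tight parts of the path have side sections in $A$, and the side section of each segment has $b$-length at most $DK_0$. As a consequence, at least
$$
\frac{m}{DK_0}-1
$$
of the segments $\sigma_1,\ldots,\sigma_M$ are not tight.

For $1\leq i\leq M$, let $N_i$ be the class of $(v_i,1)$ in $W_i\times A$, and let $\alpha_i$ be the side section of $\tau_i$. Denote by $U_i$ the set of the pairs $(v,\alpha_i)$ in $N_i$ such that the word of $\sigma_i$, when read from $v$,
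\begin{itemize}
\item has the same excess as $\sigma_i$ at each of its steps,
\item has the same side section as $\sigma_i$, and
\item if $i<M$, ends at a state $v'$ such that $(v',1)$ is in $N_{i+1}$.
\end{itemize}
This set is clopen. It is not empty, because $\tau_i$ leads from $(v_i,1)$ to one of its elements. As the segments have length at most $K_0$, the sets $U_i$ belong to a finite list that does not depend on $h$. Let $K$ be the largest value of $K(U)$ over this list.

We now build new paths from $o$. Begin with $\sigma_0$. Assume that, before stage $i$, we have reached a vertex $v$ such that $(v,1)$ is in $N_i$. By Lemma \ref{lem.classes}, we can follow a tight path of length at most $K$ that leads to $U_i$. Its side section is $\alpha_i$. If $\sigma_i$ is not tight, we then make a choice: we either do nothing, or follow a further tight path of positive length at most $K$ that leads from $U_i$ back to $U_i$. The side section of this further path is trivial. Finally, we read the word of $\sigma_i$, after which stage $i+1$ can begin.

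Whatever the choices, the resulting path has side section $h$ and excess $E$. It is therefore optimal, and spells a geodesic word of $G$. Its length is at most $(M+1)(2K+K_0)$, which is at most $K_2m$ for a constant $K_2$ that does not depend on $m$.

Fix once and for all which tight paths are used from each vertex. Then different sequences of choices give different words. Indeed, after the first choice in which they differ, the next step that is not tight occurs at different times in the two paths. Hence,
$$
\sum_{n\leq K_2m}\gamma_S(n)\geq2^{m/(DK_0)-1}
$$
for all large $m$, and the geodesic growth of $G$ with respect to $S$ is exponential.
\end{proof}

\end{document}
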